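\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[margin=1.02in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ddc}{\mathrm{d}\mathrm{d}^c}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
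\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Saddle points and the equilibrium measure]{Saddle points and the support of the equilibrium measure for rational surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F80, 32H50, 32U40, 14E07}
\keywords{Birational maps, saddle points, homoclinic classes, Green currents, laminar currents}

\begin{document}

\begin{abstract}
Diller, Dujardin and Guedj asked whether a rational surface map of small topological degree can have a saddle point with Zariski dense stable and unstable manifolds outside the support of its equilibrium measure $\mu$. We prove that this is impossible for birational maps: all such saddle points are homoclinically related, and their homoclinic class is $\supp\mu$. In particular, only finitely many saddle points lie outside $\supp\mu$. In every topological degree at least two, we give polynomial maps with infinitely many such saddle points outside $\supp\mu$.
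\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A basic problem in the dynamics of complex surfaces is to locate the saddle periodic points with respect to the equilibrium measure $\mu$. For polynomial automorphisms of $\C^2$ it was solved by Bedford, Lyubich and Smillie \cite[Section~9]{BLS93}. Every saddle point belongs to $\supp\mu$, and for any two saddle points $p,q$, the transverse intersections of $W^u(p)$ and $W^s(q)$ form a dense subset of $\supp\mu$. Their methods were extended to automorphisms of projective surfaces, where periodic curves have to be set aside; see \cite{Can01,Can14}.

In the presence of indeterminacy points, the known results are mostly statistical. For birational maps satisfying the energy condition of Bedford and Diller \cite{BD05}, Dujardin proved that the proportion of saddle points of period $n$ lying in $\supp\mu$ tends to one \cite[Theorem~2]{Duj06}. Diller, Dujardin and Guedj obtained a similar result for maps of \emph{small topological degree}, that is, maps whose first dynamical degree $d_1$ exceeds the topological degree $d_2$ \cite{DDG10b}. Luo and Zhou have recently proved a general criterion for the equidistribution of all isolated periodic points \cite{LZ26}. None of these theorems gives information on a prescribed saddle point. Individual stable manifolds of birational maps of $\Pb^2$ were studied by Diller under separation hypotheses on the orbits of the indeterminacy points \cite{Dil96}.

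The introduction of \cite{DDG10b} asks when saddle points can lie outside $\supp\mu$. The authors point out that blowing up an attracting fixed point produces such a saddle, whose unstable manifold is algebraic, and that they know no example in which both invariant manifolds are Zariski dense. We show that there is no such example when $d_2=1$, and that there are examples for every $d_2\geq2$.

\medskip

Let $f$ be a birational self-map of a smooth complex projective surface $X$ with $\lambda:=d_1>1$. After a birational conjugacy we may assume that $f$ is algebraically stable, and then it has \emph{Green currents} $T^\pm$ of mass one with
\[
    f^*T^+=\lambda T^+\qquad\text{and}\qquad f_*T^-=\lambda T^-;
\]
see \cite{DF01}. These currents are laminar, and we denote by $\mu$ their \emph{geometric intersection}, recalled in Section~\ref{subsec:laminar}. Our only hypothesis is that $\mu\neq0$. It holds under the finite energy hypothesis of \cite{DDG10b}, which is the setting of the question. It also holds under the Bedford--Diller condition, hence on a suitable model for every map defined over a number field \cite{JR18}.

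A \emph{saddle point} is a fixed point $p$ of an iterate $f^k$ at which $f^k$ is a local biholomorphism with eigenvalues $|\alpha|>1>|\beta|$. We write $W^u(p)\pitchfork W^s(q)$ for the set of transverse intersections of $W^u(p)$ and $W^s(q)$.

\begin{theorem}\label{thm:main}
Let $f$ be an algebraically stable birational self-map of a smooth complex projective surface, with $\lambda>1$ and $\mu\neq0$. Let $p$ and $q$ be saddle points whose stable and unstable manifolds are Zariski dense. Then
\[
    \supp\mu=\overline{W^u(p)\pitchfork W^s(q)}.
\]
In particular, $p$ belongs to $\supp\mu$, and $p$ and $q$ are homoclinically related.
\end{theorem}

\begin{corollary}\label{cor:finite}
For $f$ as in Theorem~\ref{thm:main}, all but finitely many saddle points have Zariski dense stable and unstable manifolds, and therefore lie in $\supp\mu$. If there is at least one such point, these points are dense in $\supp\mu$.
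\end{corollary}

Invertibility cannot be dropped from these statements.

\begin{theorem}\label{thm:example}
Let $2\leq d<m$ be integers. For every sufficiently small $\varepsilon\neq0$, the polynomial map
\[
    f(x,y)=\bigl(y,\ x^d+\tfrac12x+\varepsilon y^m\bigr)
\]
has $d_1=m$ and $d_2=d$. For every $n\geq1$, the iterate $f^{2n}$ has at least $2(d^n-1)$ saddle fixed points which have Zariski dense stable and unstable manifolds and lie outside the support of the equilibrium measure.
\end{theorem}

The proof of Theorem~\ref{thm:main} follows the general scheme of \cite{BLS93}: invariant manifolds approximate the Green currents, so they must cross where the leaves of the currents cross. For automorphisms, both steps use the continuity of the potentials of $T^\pm$. Here the potentials are unbounded, and an unstable manifold may pass through indeterminacy points. We therefore need different arguments for both steps.

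The first step requires no assumption on $\mu$. Let $\psi:\C\to X$ be the parametrization of the unstable manifold of $p$ satisfying $f^k\circ\psi(z)=\psi(\alpha z)$. Fix a K\"ahler form $\omega$, let $\D_t$ be the disc $\{|z|<t\}$, and put
\begin{equation}\label{eq:nevanlinna}
    \tau_r:=\int_0^r\psi_*[\D_t]\frac{\dd t}{t},\qquad A(r):=\langle\tau_r,\omega\rangle.
\end{equation}

\begin{theorem}\label{thm:equi}
Let $f$ be an algebraically stable birational self-map of a smooth complex projective surface, with $\lambda>1$. Let $p$ be a saddle fixed point of $f^k$ with Zariski dense unstable manifold. Then, as $r\to\infty$,
\[
    \frac{\tau_r}{A(r)}\longrightarrow T^-\qquad\text{and}\qquad\frac{A(|\alpha|r)}{A(r)}\longrightarrow\lambda^k.
\]
\end{theorem}

For H\'enon maps this convergence is known; see \cite{DS14}. To prove it in general, we lift $\psi$ to all blow-ups of $X$ at once. Zariski density makes the limit classes nef, and the functional equation of $\psi$ then forces them to be eigenvectors of $f_*$ in the Picard--Manin space. A volume estimate identifies the limit current outside the basins of the superattracting cycles of $f^{-1}$. The unstable manifold cannot enter these basins, which removes the remaining ambiguity.

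For the second step, we project $X$ to $\Pb^1$ and count the graphs contained in $W^u(p)$ over a family of disjoint discs. Graphs can be lost through ramification, or because a backward orbit meets a contracted curve. Both losses are $O(A(r))$, with a constant independent of the number of discs. Since the transverse measures of $T^+$ have no atoms, this bounded loss affects only a null set of crossings of $T^+$ and $T^-$.

\begin{remark}
We do not address the question of whether $\mu\neq0$ for every birational map with $\lambda>1$. For non-invertible maps, Theorem~\ref{thm:example} shows that Zariski density does not decide whether a saddle point lies in $\supp\mu$, and we do not propose a substitute criterion.
\end{remark}

\noindent\textbf{Outline of the paper.} Section~\ref{sec:prelim} collects the background. Theorem~\ref{thm:equi} is proved in Section~\ref{sec:equi}. In Section~\ref{sec:graphs} we approximate the leaves of $T^-$ by discs in an unstable manifold, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:finite}. The Appendix, which is independent of the rest, contains the proof of Theorem~\ref{thm:example}.

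\section{Preliminaries}\label{sec:prelim}

Except in the Appendix, $f$ is an algebraically stable birational self-map of $X$ with $\lambda>1$. The letter $C$ denotes a positive constant which may change from line to line.

\subsection{Birational maps and saddle points}\label{subsec:birational}

We use the following facts from \cite{DF01}; see also \cite[Section~2]{Duj06}. Let $I(f)$ be the finite indeterminacy set of $f$. Outside $I(f)$ and the curves contracted by $f$, the map $f$ is an open embedding. \emph{Algebraic stability} means that for every $a\in I(f)$, the map $f^{-1}$ is holomorphic at each of the points $a,f^{-1}(a),f^{-2}(a),\dots$ This property passes to $f^{-1}$ and to the iterates of $f$, and it implies $(f^n)_*=(f_*)^n$.

For every smooth closed real $(1,1)$-form $\theta$ we have
\begin{equation}\label{eq:green}
    \lambda^{-n}(f^n)_*\theta\longrightarrow c(\theta)\,T^-,
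\end{equation}
where $c(\omega)>0$, and $c(\theta)=1$ if $\theta$ is cohomologous to $T^-$. The current $T^-$ gives no mass to curves. The same statements hold for $T^+$ and $f^{-1}$. Replacing $f$ by an iterate does not change $T^\pm$.

Let $p$ be a saddle fixed point of $f^k$. Its \emph{unstable manifold} $W^u(p)$ is the set of points $f^{kn}(y)$, where $n\geq0$, $y\in W^u_{\rm loc}(p)$, and $f^{kn}$ is a local biholomorphism at $y$. It is an injectively immersed curve. The \emph{stable manifold} $W^s(p)$ is the unstable manifold for $f^{-1}$. Nothing is lost by excluding saddles with a zero eigenvalue: the local stable manifold of such a point is a contracted curve, so it is not Zariski dense.

\begin{lemma}\label{lem:curves}
Both invariant manifolds of a saddle point are Zariski dense if and only if the point lies on no periodic algebraic curve. Each periodic curve contains finitely many saddle points.
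\end{lemma}

\begin{proof}
The Zariski closure of a local invariant manifold is either $X$ or an irreducible periodic curve. Conversely, suppose that $p$ lies on a periodic curve. Each local branch at $p$ is invariant under an iterate of $f$, which acts on its normalization with some multiplier $\zeta$. A power of $\zeta$ is the eigenvalue along the tangent line of the branch. Hence $|\zeta|\neq1$, and the branch is the local stable or unstable manifold. Finally, an automorphism of a compact Riemann surface has at most two periodic points whose multiplier is not of modulus one.
\end{proof}

\subsection{Classes on blow-ups}

We recall the Picard--Manin space, following \cite[Sections~1--3]{BFJ08}; see also \cite{Can11}. A \emph{Weil class} is a family $\rho=(\rho_Y)$ of classes $\rho_Y\in H^{1,1}(Y,\R)$, indexed by the iterated blow-ups $Y\to X$ and compatible with push-forward. It is \emph{nef} if every $\rho_Y$ is nef. A class on $X$ defines a Weil class by pull-back.

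Nef Weil classes belong to a Hilbert space $\cH$ carrying an intersection form of signature $(1,\infty)$. A non-zero nef class $\rho$ satisfies $\rho^2\geq0$ and $\rho\cdot\omega>0$. The map $f$ induces an isometry $f_*$ of $\cH$, and there are non-zero nef classes $\theta_*,\theta^*$ such that
\[
    f_*\theta_*=\lambda\theta_*\qquad\text{and}\qquad f_*\theta^*=\lambda^{-1}\theta^*.
\]
These classes are isotropic and not proportional. Thus $\theta_*\cdot\theta^*>0$, and the form is negative definite on their orthogonal complement $\cH_0$. It follows that $\lambda^{-n}f_*^n\omega$ converges in $\cH$ to a positive multiple of $\theta_*$. By \eqref{eq:green}, we may normalize $\theta_*$ so that $(\theta_*)_X$ is the class $\{T^-\}$.

\begin{lemma}\label{lem:eigenclass}
Let $\rho$ be a nef Weil class with $\rho\cdot\omega=1$. If $f_*^{-n}\rho\cdot\omega$ is bounded for $n\geq0$, then $\rho=\theta_*$.
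\end{lemma}

\begin{proof}
Write $\rho=a\theta_*+b\theta^*+w$ with $w\in\cH_0$. The sequence $f_*^{-n}w$ is bounded, so $f_*^{-n}\rho\cdot\omega=b\lambda^n\,\theta^*\cdot\omega+O(1)$. Hence $b=0$. Then $0\leq\rho^2=w^2$ gives $w=0$, and the normalization gives $a=1$.
\end{proof}

\subsection{Laminar currents and geometric intersection}\label{subsec:laminar}

A current is \emph{uniformly laminar} if it is locally of the form $S=\int_K[\Gamma_t]\dd m(t)$, where $(\Gamma_t)_{t\in K}$ is a compact family of pairwise disjoint holomorphic graphs over a disc and $m$ is a positive measure. We call $\Gamma_t$ a \emph{plaque} of $S$ when $t\in\supp m$. A current is \emph{laminar} if it is an increasing limit of currents which are uniformly laminar on open subsets \cite{BLS93}.

The currents $T^\pm$ are laminar \cite{Duj03,DDG10a}. Their coefficient matrices with respect to their trace measures are increasing limits of matrices of rank at most one, so they have rank one almost everywhere. Consequently, $T^\pm$ has a tangent line at almost every point, and the plaques of any uniformly laminar current $S\leq T^\pm$ are almost everywhere tangent to this line. Moreover, the measure $m$ defining $S$ has no atoms, by Siu's theorem and because $T^\pm$ gives no mass to curves.

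The next statement is essentially \cite[Lemma~6.4]{BLS93}. We recall its short proof.

\begin{lemma}\label{lem:tangency}
Let $\cL$ be a compact family of pairwise disjoint graphs over a disc. Let $D$ be a smooth connected curve which is tangent at $x$ to some $\Gamma\in\cL$ and is not contained in $\Gamma$. Then, in a neighbourhood of $x$, every other intersection of $D$ with a graph of $\cL$ is transverse.
\end{lemma}

\begin{proof}
Choose coordinates $(u,v)$ centred at $x$ in which $\Gamma=\{v=0\}$ and $D=\{v=u^k\}$. Any other graph passing sufficiently close to $x$ has the form $v=\varphi(u)$, with $0<|\varphi|<1$ on a fixed disc. Harnack's inequality gives $|\varphi'/\varphi|\leq C\,|\log|\varphi||$ near $0$. At a tangency with $D$, this becomes $1/|u|\leq C\,|\log|u||$, which is false for small $u$.
\end{proof}

For uniformly laminar currents $S^\pm=\int[\Gamma^\pm_t]\dd m^\pm(t)$, put
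\[
    S^+\mathbin{\dot\wedge}S^-:=\iint[\Gamma^+_s\cap\Gamma^-_t]\dd m^+(s)\dd m^-(t),
\]
where only isolated intersections are counted.

\begin{definition}
The \emph{geometric intersection} $\mu$ is the least measure dominating $S^+\mathbin{\dot\wedge}S^-$ for all uniformly laminar currents $S^\pm\leq T^\pm$ defined on open subsets of $X$. A germ of curve is \emph{subordinate} to $T^\pm$ if it is the germ of a plaque of such a current $S^\pm$. A \emph{crossing point} is a point where a germ subordinate to $T^+$ meets a germ subordinate to $T^-$ transversally.
\end{definition}

No plaque is isolated, since $m^\pm$ have no atoms. Lemma~\ref{lem:tangency} therefore gives
\begin{equation}\label{eq:support}
    \supp\mu=\overline{\{\text{crossing points}\}}.
\end{equation}
By the invariance of $T^\pm$, an iterate $f^n$, $n\in\Z$, preserves subordinate germs at every point where it is a local biholomorphism.

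When $X$ is rational, $\mu$ is the measure studied in \cite{Duj06}. It is finite, and if it is non-zero, its normalization is invariant, mixing and of maximal entropy $\log\lambda$. Under the finite energy hypothesis, the invariant probability measure $T^+\wedge T^-$ of \cite{DDG10b} is an increasing limit of geometric intersections \cite{DDG11}. It is thus dominated by $\mu$, and proportional to $\mu$ by ergodicity. When $X$ is not rational, $f$ is conjugate to an automorphism \cite{DF01}, and $\mu$ is a multiple of the usual equilibrium measure \cite{Can01,Can14}. The proofs below use only \eqref{eq:support}.

\section{Equidistribution of unstable manifolds}\label{sec:equi}

In this section we prove Theorem~\ref{thm:equi}. We replace $f$ by $f^k$, so that $p$ is fixed.

\subsection{A volume estimate}

Put $g:=f^{-1}$ and $I:=I(f)$. Recall that $g$ is holomorphic along the $g$-orbit of every point of $I$. Let $\cE$ be the union of the superattracting cycles of $g$ which meet $I$, where superattracting means that the derivative along the cycle is nilpotent. This is a finite, possibly empty, set.

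Let $X_\infty$ be the set of points at which every $f^n$, $n\in\Z$, is a local biholomorphism. It has full volume, and $f$ restricts to a bijection of $X_\infty$. We normalize the volume so that $\vol(X)=1$. Estimates of the following kind are due to Favre and Guedj \cite{FG01} and to Diller and Favre \cite{DF01}. We prove the version that we need.

\begin{lemma}\label{lem:volume}
Let $V$ be an open set containing $\cE$ on which $g$ is holomorphic, with $g(V)\subset V$. There are an integer $\ell\geq1$ and constants $B>0$ and $1<\gamma<\lambda^\ell$ such that
\[
    \vol\bigl(f^{\ell n}(E)\bigr)\leq B\vol(E)^{1/\gamma^n}
\]
for every $n\geq0$ and every Borel set $E\subset X_\infty\setminus V$.
\end{lemma}

\begin{proof}
Say that a map $F$ has \emph{exponent} $\gamma$ on a class of sets if $\vol(F(E))\leq C\vol(E)^{1/\gamma}$ for all $E$ in the class. Exponents multiply under composition. On subsets of a compact set disjoint from $I$, the map $f$ has exponent $1$.

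The map $f$ also has some exponent $\gamma_0\geq1$ on all subsets of $X_\infty$. Indeed, write $f=\pi_2\circ\pi_1^{-1}$ with birational morphisms $\pi_1,\pi_2:Y\to X$. The map $\pi_2$ is Lipschitz. A small negative power of $|\Jac\pi_1|$ is integrable, so H\"older's inequality gives $\vol(\pi_1(E'))\geq c\vol(E')^{\gamma_0}$ for $E'\subset Y$.

\medskip

\noindent\textbf{Claim.} There is $C_0\geq2$ such that, for every $\ell\geq1$, the map $f^\ell$ has exponent $C_0\ell$ on subsets of $X_\infty\setminus V$.

\smallskip

The set $X_\infty\setminus V$ is forward invariant under $f$. Let $\Sigma$ be the closure in $(X\setminus V)^{\ell+1}$ of the set of orbit segments $(x,f(x),\dots,f^\ell(x))$ with $x\in X_\infty\setminus V$. By compactness, it suffices to fix $(y_0,\dots,y_\ell)\in\Sigma$ and to treat the sets whose orbit segments stay in a small neighbourhood of this point. The step from time $i$ to time $i+1$ has exponent $1$ if $y_i\notin I$, and exponent $\gamma_0$ otherwise.

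If $y_i\in I$, then $y_{i-j}=g^j(y_i)$ for $0\leq j\leq i$, by continuity. In particular, a point of $I$ which is not $g$-periodic occurs at most once among the $y_i$. If no periodic point of $I$ occurs, we obtain the exponent $\gamma_0^{\#I}$.

Otherwise, let $i$ be the largest index such that $a:=y_i$ is a periodic point of $I$. Let $m$ be its period, and write $i=sm+s'$ with $0\leq s'<m$. Apart from the steps between times $s'$ and $i$, at most $m+\#I$ steps start at a point of $I$. Between times $s'$ and $i$ we apply the inverse of $h^s$, where $h$ is the holomorphic germ of $g^m$ at $a$.

The derivative $Dh(a)$ is not invertible because $a\in I$, and it is not nilpotent because $a\notin\cE$. So it has eigenvalues $0$ and $\eta\neq0$. Since $h$ is birational, each branch of its critical set at $a$ is contracted to $a$. Since $Dh(a)$ has rank one, the fibre $h^{-1}(a)$ lies in a smooth curve tangent to $\ker Dh(a)$. The critical set is therefore a smooth curve $\{u=0\}$, where $u$ is a local coordinate, and $\Jac h$ is $u^\kappa$ times a unit for some $\kappa\geq1$.

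The function $u\circ h$ vanishes on $\{u=0\}$, and its differential at $a$ is $\eta\dd u$. Hence $u\circ h$ is $u$ times a unit, and $\Jac h^s$ is $u^{\kappa s}$ times a unit. For $E'\subset X_\infty$ close enough to $a$, we get
\[
    \vol\bigl(h^s(E')\bigr)\geq c\int_{E'}|u|^{2\kappa s}\geq c'\vol(E')^{1+\kappa s}.
\]
The total exponent is thus at most $\gamma_0^{m+\#I}(1+\kappa\ell)$. As $m$ and $\kappa$ take finitely many values, the claim follows.

\medskip

Now choose $\ell$ such that $\gamma:=C_0\ell<\lambda^\ell$, and let $B_0\geq1$ be the multiplicative constant given by the claim. Iterating $n$ times proves the lemma with $B=B_0^2$, because $\sum_{j\geq0}\gamma^{-j}\leq2$.
\end{proof}

\subsection{Nevanlinna currents on blow-ups}\label{subsec:nevanlinna}

Linearizing $f$ on $W^u_{\rm loc}(p)$ gives a parametrization $\psi$ near $0$, with $\psi(0)=p$ and
\begin{equation}\label{eq:functional}
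    f\circ\psi(z)=\psi(\alpha z).
\end{equation}
A meromorphic map from a disc to $X$ is holomorphic. Therefore \eqref{eq:functional} extends $\psi$ to a holomorphic map $\C\to X$, even when the image meets $I(f)$. By assumption, this image is Zariski dense.

For every iterated blow-up $Y\to X$, let $\psi_Y$ be the lift of $\psi$, and define $\tau_r^Y$ as in \eqref{eq:nevanlinna}. Let $D$ be an effective divisor on $Y$ and let $\theta_D$ be a smooth form in its class. Since $D$ does not contain $\psi_Y(\C)$, the First Main Theorem of Nevanlinna theory gives, for $r\geq1$,
\begin{equation}\label{eq:fmt}
    0\leq\int_1^r\#\bigl(\psi_Y^{-1}(D)\cap\D_t\bigr)\frac{\dd t}{t}\leq\langle\tau_r^Y,\theta_D\rangle+O(1).
\end{equation}
A large multiple of the pull-back of an ample divisor on $X$ is linearly equivalent to the sum of an ample and an effective divisor on $Y$. Hence \eqref{eq:fmt} implies the mass bound
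\begin{equation}\label{eq:mass}
    \|\tau_r^Y\|\leq C_YA(r)\qquad\text{for }r\geq1.
\end{equation}
If $f$ induces a morphism $Y'\to Y$, this morphism sends $\tau_r^{Y'}$ to $\tau^Y_{|\alpha|r}$, by \eqref{eq:functional}. Taking $Y=X$, we obtain $A(|\alpha|r)\leq CA(r)$ for $r\geq1$.

Let $a_Y(t)$ and $L_Y(t)$ be the area of $\psi_Y|_{\D_t}$ and the length of $\psi_Y|_{\partial\D_t}$. The preceding bounds give $a_Y(r)\leq C\|\tau_{2r}^Y\|\leq CA(r)$. We also have $\log r=o(A(r))$, because an entire curve of finite area is algebraic. The Cauchy--Schwarz inequality gives $L_Y(t)^2\leq Ct\,a_Y'(t)$, and then
\begin{equation}\label{eq:length}
    \int_0^rL_Y(t)\frac{\dd t}{t}\leq C+C\bigl(a_Y(r)\log r\bigr)^{1/2}=o\bigl(A(r)\bigr).
\end{equation}

Fix a sequence $r_n\to\infty$. To take limits on all blow-ups at once, we also fix a non-principal ultrafilter on the positive integers, and take all limits involving $r_n$ along it. For $j\in\Z$, put
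\[
    R_j^Y:=\lim_n\frac{\tau^Y_{|\alpha|^jr_n}}{A(r_n)},\qquad R_j:=R_j^X.
\]
These are positive currents, and they are closed by \eqref{eq:length}. By \eqref{eq:fmt}, the class of $R_j^Y$ is non-negative on every curve of $Y$. A pseudoeffective class on a surface with this property is nef. This positivity of Nevanlinna currents was observed by McQuillan \cite{McQ98}.

\begin{lemma}\label{lem:invariance}
For every $j\in\Z$, we have $\{R_j\}=\lambda^j\{T^-\}$ and $f_*R_j=R_{j+1}$.
\end{lemma}

\begin{proof}
The classes $\{R_j^Y\}$ form a nef Weil class $\rho_j$, and $f_*\rho_j=\rho_{j+1}$. Since $A$ is increasing, we have $\rho_j\cdot\omega\leq\rho_0\cdot\omega=1$ for $j\leq0$. Lemma~\ref{lem:eigenclass} gives $\rho_0=\theta_*$, so $\rho_j=\lambda^j\theta_*$. This proves the first assertion.

Write $f=\pi_2\circ\pi_1^{-1}$ with birational morphisms $\pi_1,\pi_2:Y\to X$. The current $E:=\pi_1^*R_j-R_j^Y$ is closed, of order zero, and supported on the exceptional curves of $\pi_1$. It is therefore a real divisor. Since $\{R_j^Y\}$ is nef, $E$ has non-positive intersection with each of these curves. Their intersection matrix is negative definite, so $E$ is effective. Thus $f_*R_j-R_{j+1}=(\pi_2)_*E$ is positive. Its class is zero by the first assertion, so it vanishes.
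\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
By Lemma~\ref{lem:invariance}, we have $\lim_nA(|\alpha|r_n)/A(r_n)=\lambda$. Since the sequence $r_n$ is arbitrary, it remains to prove that $R_0=T^-$.

Let $\theta$ be a smooth form cohomologous to $T^-$. For $j\geq0$, write
\[
    \lambda^jR_{-j}=\theta+\ddc w_j,\qquad\sup_Xw_j=0.
\]
The functions $w_j$ are $\theta$-plurisubharmonic. They are bounded in $L^1(X)$, and by the uniform version of Skoda's theorem \cite{Tia87}, there is $c>0$ such that
\begin{equation}\label{eq:skoda}
    \vol\{w_j<-t\}\leq Ce^{-ct}\qquad\text{for all }j,t\geq0.
\end{equation}
Put $u_j:=\lambda^{-j}w_j\circ f^{-j}$. Lemma~\ref{lem:invariance} gives
\begin{equation}\label{eq:potential}
    R_0=\lambda^{-j}(f^j)_*\theta+\ddc u_j.
\end{equation}

Choose open neighbourhoods $V\Subset V'$ of $\cE$, each mapped holomorphically into itself by $g$, such that all $g$-orbits in $V'$ converge to $\cE$. If $\cE$ is empty, take both sets empty. The curve $\psi(\C)$ does not meet $V'$. Indeed, if $\psi(z)\in V'$, then $g^n(\psi(z))=\psi(\alpha^{-n}z)$ converges to $p$, and $p\notin\cE$. Hence every $R_{-j}$ vanishes on $V'$, that is, $\ddc w_j=-\theta$ there. It follows that the $w_j$ are uniformly bounded on $V$.

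Let $\ell$ and $\gamma$ be given by Lemma~\ref{lem:volume}, and fix $\varepsilon>0$. For large $n$, the set
\[
    E_n:=X_\infty\cap\{w_{\ell n}<-\varepsilon\lambda^{\ell n}\}
\]
is disjoint from $V$. By Lemma~\ref{lem:volume} and \eqref{eq:skoda},
\[
    \vol\{u_{\ell n}<-\varepsilon\}=\vol\bigl(f^{\ell n}(E_n)\bigr)\leq C\exp\bigl(-c\varepsilon(\lambda^\ell/\gamma)^n\bigr)\longrightarrow0.
\]
As $u_j\leq0$, this shows that $u_{\ell n}\to0$ in measure.

By \eqref{eq:green} and \eqref{eq:potential}, $\ddc u_j$ is a difference of positive closed currents of bounded mass. The sequence $u_j-\int_Xu_j$ is therefore relatively compact in $L^1(X)$. Together with the convergence in measure, this gives $u_{\ell n}\to0$ in $L^1(X)$. Passing to the limit in \eqref{eq:potential}, we conclude that $R_0=T^-$.
\end{proof}

\section{Graphs in unstable manifolds}\label{sec:graphs}

We keep the notation of Section~\ref{sec:equi}. Thus $p$ is a saddle fixed point and $W^u(p)$ is Zariski dense.

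\subsection{Singular parameters}

The map $\psi$ need not be injective, and its image may be larger than $W^u(p)$. We bound the set of parameters responsible for this by counting intersections with one fixed curve at each step of the dynamics. The same device is used for iterated algebraic curves in \cite{Duj03,DDG10a}.

Choose an algebraic curve $\cC\subset X$ which contains $I(f)$ and the curves contracted by $f$, but does not contain $p$. Put
\[
    Z:=\bigcup_{j\geq1}\alpha^j\psi^{-1}(\cC).
\]

\begin{lemma}\label{lem:singular}
The restriction of $\psi$ to $\C\setminus Z$ is an injective immersion with values in $W^u(p)$, and
\[
    \int_0^r\#(Z\cap\D_t)\frac{\dd t}{t}\leq CA(r)\qquad\text{for all }r>0.
\]
\end{lemma}

\begin{proof}
If $z\notin Z$, the points $\psi(\alpha^{-j}z)$, $j\geq1$, belong to $X\setminus\cC$, where $f$ is an open embedding. The first assertion follows, since $\psi$ is an embedding near $0$.

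Let $N(r):=\int_0^r\#(\psi^{-1}(\cC)\cap\D_t)\dd t/t$. This function vanishes for small $r$, so \eqref{eq:fmt} gives $N(r)\leq CA(r)$ for all $r>0$. The integral in the statement is at most
\[
    \sum_{j\geq1}N(|\alpha|^{-j}r)\leq C\sum_{j\geq1}A(|\alpha|^{-j}r).
\]
The ratio $A(|\alpha|r)/A(r)$ is continuous and larger than $1$. It tends to $|\alpha|^2$ at $0$, and to $\lambda$ at infinity by Theorem~\ref{thm:equi}. It is thus bounded below by a constant larger than $1$, and the last sum is $O(A(r))$.
\end{proof}

\subsection{Counting graphs}

Let $\pi:Y\to\Pb^1$ be the morphism obtained by resolving the base points of a pencil of curves on $X$. Put $h:=\pi\circ\psi_Y$, which is a non-constant meromorphic function, and $R:=R_0^Y$. By Theorem~\ref{thm:equi}, we have $R=T^-$ outside the exceptional curves. Since $R$ is closed, the number
\[
    \delta:=\langle R,\pi^*\chi\rangle
\]
is the same for all smooth $2$-forms $\chi$ on $\Pb^1$ of integral one.

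Fix $\varepsilon_0>0$ such that the holomorphic maps from a disc to $Y$ of area at most $\varepsilon_0$ form a normal family. Such a constant exists by the area--diameter inequality of \cite{BrD01}.

Let $Q\subset\Pb^1$ be a round disc. A \emph{sheet} over $Q$ is a bounded component $U$ of $h^{-1}(Q)$ which $h$ maps biholomorphically onto $Q$. It defines a section $\sigma_U:=\psi_Y\circ(h|_U)^{-1}$ of $\pi$ over $Q$. We call $U$ \emph{good} if $U\cap Z=\varnothing$ and $\sigma_U$ has area at most $\varepsilon_0$.

Let $\cL_Q$ be the closure, for locally uniform convergence, of the set of sections defined by good sheets. We identify sections with their graphs. The space $\cL_Q$ is compact. By Lemma~\ref{lem:singular}, distinct good sheets have disjoint graphs, so the graphs in $\cL_Q$ are pairwise disjoint by Hurwitz's theorem.

The next proposition is an application of Ahlfors' theory of covering surfaces, in the manner of \cite{BLS93,Can01,CD23}.

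\begin{proposition}\label{prop:defect}
There are a constant $C_1$ and, for every round disc $Q$, a positive measure $m_Q$ on $\cL_Q$ with the following properties:
\begin{enumerate}
    \item the current $S_Q:=\int[\sigma(Q)]\dd m_Q(\sigma)$ satisfies $S_Q\leq R$ on $\pi^{-1}(Q)$, and in particular $\|m_Q\|\leq\delta$;
    \item for any number of discs $Q_1,\dots,Q_N$ with disjoint closures,
    \[
        \sum_{i=1}^N\bigl(\delta-\|m_{Q_i}\|\bigr)\leq C_1.
    \]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu_{Q,t}$ be the counting measure on the sections $\sigma_U$, where $U\Subset\D_t$ is a good sheet over $Q$. Put
\[
    m_{Q,n}:=\frac1{A(r_n)}\int_0^{r_n}\nu_{Q,t}\frac{\dd t}{t}.
\]
Then $\int[\sigma(Q)]\dd m_{Q,n}(\sigma)\leq\tau^Y_{r_n}/A(r_n)$. Pairing with $\pi^*\chi$, where $\chi\geq0$ has integral one and compact support in $Q$, shows that the masses $\|m_{Q,n}\|$ are bounded. The limit $m_Q:=\lim_nm_{Q,n}$ satisfies (1).

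Let $\omega_{\rm FS}$ be the spherical area form on $\Pb^1$ of integral one. Ahlfors' theorem \cite[Chapter~5]{Hay64} states that the total number of sheets $U\Subset\D_t$ over $Q_1,\dots,Q_N$ is at least
\[
    (N-4)\int_{\D_t}h^*\omega_{\rm FS}-C'L_Y(t),
\]
where $C'$ depends on the discs but not on $t$. These sheets are pairwise disjoint. So at most $\#(Z\cap\D_t)+a_Y(t)/\varepsilon_0$ of them fail to be good. Integrate against $\mathrm{d}t/t$, divide by $A(r_n)$ and pass to the limit. The term containing $C'$ disappears by \eqref{eq:length}. Using Lemma~\ref{lem:singular} and \eqref{eq:mass}, we obtain
\[
    \sum_{i=1}^N\|m_{Q_i}\|\geq(N-4)\delta-C-C_Y/\varepsilon_0,
\]
with constants independent of the discs. This is (2).
\end{proof}

\subsection{Approximation at crossing points}\label{subsec:crossing}

Let $x_0$ be a crossing point and let $\Omega$ be a neighbourhood of $x_0$. Choose the pencil so that $x_0$ is not a base point and $\pi$ is a local coordinate on both germs crossing at $x_0$. Shrinking $\Omega$, we may regard it as an open subset of $Y$ on which $R=T^-$.

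By restricting the two uniformly laminar currents which define the crossing, we obtain a disc $Q_0\subset\C\subset\Pb^1$ and two compact families $(\Gamma^\pm_t)_{t\in K^\pm}$ of graphs over $Q_0$, contained in $\Omega$, such that:
\begin{itemize}
    \item the graphs in each family are pairwise disjoint;
    \item $\int[\Gamma_t^\pm]\dd m^\pm(t)\leq T^\pm$, where $m^\pm$ is a non-zero measure without atoms and with support $K^\pm$;
    \item $\Gamma^+_s$ and $\Gamma^-_t$ meet transversally at a single point $x(s,t)$, which depends continuously on $(s,t)$.
\end{itemize}

The idea of bounding a transverse measure by the number of missing graphs comes from \cite{Duj05}.

\begin{proposition}\label{prop:approx}
For $(m^+\otimes m^-)$-almost every $(s,t)$, there is a round disc $Q\subset Q_0$ containing $\pi(x(s,t))$ such that the restriction $\Gamma^-_t|_Q$ belongs to $\cL_Q$. In particular, near $x(s,t)$, the graph $\Gamma^-_t$ is a $C^1$-limit of discs contained in $W^u(p)$.
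\end{proposition}

\begin{proof}
For a round disc $Q\subset Q_0$, let $K_Q$ be the open set of $t\in K^-$ such that $\Gamma^-_t|_Q\notin\cL_Q$. We first show that
\begin{equation}\label{eq:missing}
    m^-(K_Q)\leq\delta-\|m_Q\|.
\end{equation}
Put $S':=\int_{K_Q}[\Gamma_t^-|_Q]\dd m^-(t)$. Both $S'$ and $S_Q$ are dominated by $T^-$ on $\Omega\cap\pi^{-1}(Q)$. Suppose that their trace measures are not mutually singular. Both currents are almost everywhere tangent to $T^-$, so for some $t\in K_Q$, the graph $\Gamma^-_t|_Q$ is tangent to graphs of $\cL_Q$ along a set of positive area. But this set is discrete by Lemma~\ref{lem:tangency}, a contradiction. The two currents are therefore mutually singular, and $S'+S_Q\leq R$ on $\pi^{-1}(Q)$. Pairing with $\pi^*\chi$, for $\chi\geq0$ of integral one with compact support in $Q$, gives \eqref{eq:missing}.

For $\varrho>0$, put
\[
    \epsilon(\varrho):=\sup_{t,Q}\ m^+\bigl\{s\in K^+:\pi(x(s,t))\in Q\bigr\},
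\]
where $t\in K^-$ and $Q$ ranges over the discs of radius $\varrho$. For each $t$, the map $s\mapsto\pi(x(s,t))$ is injective. By compactness, the diameters of the sets in this formula tend to zero uniformly as $\varrho\to0$. Since $m^+$ has no atoms, $\epsilon(\varrho)\to0$.

Consider the discs of radius $\varrho$ with centres in $\varrho\Z[i]$ which are contained in $Q_0$. For small $\varrho$, they cover all the points $\pi(x(s,t))$. They split into nine families, each consisting of discs with disjoint closures. If the conclusion fails for $(s,t)$, then one of these discs $Q$ satisfies $\pi(x(s,t))\in Q$ and $t\in K_Q$. By Fubini's theorem, \eqref{eq:missing} and Proposition~\ref{prop:defect}, such pairs lie in a set of measure at most
\[
    \epsilon(\varrho)\sum_Qm^-(K_Q)\leq9C_1\,\epsilon(\varrho).
\]
Letting $\varrho\to0$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

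After passing to an iterate, we may assume that $p$ and $q$ are fixed. The following lemma also applies when $p=q$.

\begin{lemma}\label{lem:crossings}
Every neighbourhood of a crossing point contains:
\begin{enumerate}
    \item a point of $W^u(p)\pitchfork W^s(q)$;
    \item a transverse intersection of $W^u(p)$ with a germ subordinate to $T^+$;
    \item a transverse intersection of $W^s(q)$ with a germ subordinate to $T^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The construction in Section~\ref{subsec:crossing} is symmetric in $T^+$ and $T^-$. Apply Proposition~\ref{prop:approx} to $(f,p)$ and to $(f^{-1},q)$, and choose a pair $(s,t)$ for which both conclusions hold. Near $x(s,t)$, the graph $\Gamma^-_t$ is a $C^1$-limit of discs in $W^u(p)$, and $\Gamma_s^+$ is a $C^1$-limit of discs in $W^s(q)$. The two graphs meet transversally, and transverse intersections persist under small perturbations. This gives all three assertions.
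\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:support} and Lemma~\ref{lem:crossings}\,(1), the support of $\mu$ is contained in the closure of $W^u(p)\pitchfork W^s(q)$.

Conversely, let $x\in W^u(p)\pitchfork W^s(q)$. Crossing points exist because $\mu\neq0$. Lemma~\ref{lem:crossings}\,(3), applied to the pair $(p,p)$, gives a disc $D$ subordinate to $T^-$ which meets $W^s(p)$ transversally. The positive iterates of $f$ are local biholomorphisms at the intersection point, so we may assume that this point lies in $W^s_{\rm loc}(p)$.

Apply the inclination lemma in a neighbourhood of $p$ where $f$ is biholomorphic. It provides discs $D_n\subset f^n(D)$ which converge in $C^1$ to $W^u_{\rm loc}(p)$, and these discs are subordinate to $T^-$. By definition of $W^u(p)$, we have $x=f^N(y)$ for some $y\in W^u_{\rm loc}(p)$ at which $f^N$ is a local biholomorphism. Hence a small disc around $x$ in $W^u(p)$ is a $C^1$-limit of discs subordinate to $T^-$.

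In the same way, Lemma~\ref{lem:crossings}\,(2) for the pair $(q,q)$ shows that a small disc around $x$ in $W^s(q)$ is a $C^1$-limit of discs subordinate to $T^+$. The two limit discs are transverse at $x$. So $x$ is a limit of crossing points, and $x\in\supp\mu$ by \eqref{eq:support}. This proves the equality.

Finally, $p\in W^u(p)\pitchfork W^s(p)$, so $p\in\supp\mu$. Both $W^u(p)\pitchfork W^s(q)$ and $W^u(q)\pitchfork W^s(p)$ are non-empty, so $p$ and $q$ are homoclinically related.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
By a theorem of Cantat \cite{Can10}, a birational map with infinitely many periodic curves preserves a non-constant rational function. This is impossible when $\lambda>1$ \cite{DF01}. The first assertion now follows from Lemma~\ref{lem:curves} and Theorem~\ref{thm:main}.

Suppose that $p$ is a saddle point with Zariski dense invariant manifolds. The set $\supp\mu$ has no isolated points, as the points $x(s,t)$ of Section~\ref{subsec:crossing} show. By Theorem~\ref{thm:main}, it is therefore the closure of the transverse homoclinic points of $p$ other than $p$. The map $f$ is a local biholomorphism along each of these homoclinic orbits. By the Birkhoff--Smale theorem, every such point is a limit of pairwise distinct saddle points, and all but finitely many of them have Zariski dense invariant manifolds.
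\end{proof}

\section*{Appendix: A family of non-invertible examples}

We prove Theorem~\ref{thm:example}. Put $P(z):=z^d+z/2$ and
\[
    f_\varepsilon(x,y):=\bigl(y,\ P(x)+\varepsilon y^m\bigr),\qquad2\leq d<m.
\]
This is a proper map of $\C^2$ of topological degree $d$. For $\varepsilon\neq0$, its extension to $\Pb^2$ has degree $m$ and a single indeterminacy point $[1:0:0]$. The only contracted curve is the line at infinity, which is sent to the fixed point $[0:1:0]$. Thus $f_\varepsilon$ is algebraically stable, with $d_1=m>d=d_2$.

The results of \cite{DDG10b} apply to every polynomial map of small topological degree. In particular, $f_\varepsilon$ has an equilibrium measure $\mu=T^+\wedge T^-$, which is mixing and of maximal entropy $\log m$. It is supported in $\supp T^-$, where $T^-$ is a positive multiple of $\lim m^{-n}(f_\varepsilon^n)_*\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
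Write $f=f_\varepsilon$, with $0<|\varepsilon|\leq3^{-m}$, and let $V:=\{|x|<3,\ |y|<4\}$.

\medskip
\noindent\textbf{\textit{Step 1.}} \textit{The bidisc $V$ is disjoint from $\supp\mu$.}
\medskip

If $f(x,y)\in V$, then $|y|<3$ and $|P(x)|<5$, so $|x|<3$. Hence $f^{-1}(V)\subset V$. Write $\omega=\ddc\varphi$ on $V$, with $\varphi$ bounded. On $V$ we have
\[
    (f^n)_*\omega=\ddc\varphi_n,\qquad\varphi_n(z):=\sum_{w\in f^{-n}(z)}\varphi(w),
\]
where preimages are counted with multiplicity. Since $|\varphi_n|\leq d^n\sup_V|\varphi|$ and $d<m$, the current $T^-$ vanishes on $V$. So does $\mu$.

\medskip
\noindent\textbf{\textit{Step 2.}} \textit{For small $\varepsilon$, the map $f^{2n}$ has at least $2(d^n-1)$ saddle fixed points in $V$.}
\medskip

The attracting fixed point $0$ of $P$ attracts a critical point. The rotations by $(d-1)$-th roots of unity commute with $P$ and permute its critical points in $\C$ transitively. Hence all of these converge to $0$, and $P$ is hyperbolic. Its Julia set $J$ lies in $\{|z|\leq2\}$ and contains exactly $d^n-1$ fixed points of $P^n$.

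We have $f_0^2(x,y)=(P(x),P(y))$. Therefore
\[
    \Lambda:=(J\times\{0\})\cup(\{0\}\times J)\subset V
\]
is a compact hyperbolic set of saddle type for $f_0$, on which the Jacobian does not vanish. It contains $2(d^n-1)$ fixed points of $f_0^{2n}$. As $\varepsilon\to0$, the maps $f_\varepsilon$ converge to $f_0$ in $C^1(\overline V)$. By the structural stability of hyperbolic sets of endomorphisms \cite{Rue89,Jon98}, for small $\varepsilon$ the map $f_\varepsilon$ has a hyperbolic set of saddle type near $\Lambda$, whose natural extension is conjugate to that of $\Lambda$. Periodic points of a map correspond bijectively to those of its natural extension, so the count is preserved for all $n$.

\medskip
\noindent\textbf{\textit{Step 3.}} \textit{The map $f$ has no periodic algebraic curve in $\C^2$.}
\medskip

Suppose that $f^k(D)=D$ for an irreducible curve $D\subset\C^2$, and let $\widehat D$ be its smooth projective model. Let $u_n$ be the first coordinate of $f^n$, viewed as a meromorphic function on $\widehat D$. Then $u_0=x$, $u_1=y$, and
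\[
    u_{n+2}=P(u_n)+\varepsilon u_{n+1}^m.
\]
Fix a point of $\widehat D$ at infinity, and let $a_n\geq0$ be the order of the pole of $u_n$ at this point. We have $(a_0,a_1)\neq(0,0)$, and
\[
    a_{n+2}=\max\{da_n,\,ma_{n+1}\}\qquad\text{whenever }da_n\neq ma_{n+1}.
\]
If $da_n=ma_{n+1}$ held for all $n$, the $a_n$ would form a strictly decreasing sequence of positive integers. So there is an index $n$ with $da_n\neq ma_{n+1}$. For this index, $a_{n+2}>0$ and $a_{n+2}\geq a_{n+1}$. By induction, $a_{j+1}=ma_j$ for all $j\geq n+2$. Thus $a_j\geq cm^j$ for some $c>0$ and all large $j$.

On the other hand, $f^k$ induces a self-map of $\widehat D$ of degree at most $d^k$. Hence $a_{kj}\leq d^{kj}\deg u_0$ for all $j$. This contradicts $d<m$.

\medskip

The Zariski closure of a local stable or unstable manifold is either $\C^2$ or a periodic curve. By Step~3, the saddle points of Step~2 have Zariski dense stable and unstable manifolds. By Step~1, they lie outside $\supp\mu$.
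\end{proof}

\begin{thebibliography}{DDG10b}

\bibitem[BD05]{BD05} E.~Bedford and J.~Diller, \emph{Energy and invariant measures for birational surface maps}, Duke Math. J. \textbf{128} (2005).

\bibitem[BLS93]{BLS93} E.~Bedford, M.~Lyubich and J.~Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. IV: The measure of maximal entropy and laminar currents}, Invent. Math. \textbf{112} (1993).

\bibitem[BFJ08]{BFJ08} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. \textbf{141} (2008).

\bibitem[BrD01]{BrD01} J.-Y.~Briend and J.~Duval, \emph{Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\mathrm{P}^k(\C)$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{93} (2001).

\bibitem[Can01]{Can01} S.~Cantat, \emph{Dynamique des automorphismes des surfaces K3}, Acta Math. \textbf{187} (2001).

\bibitem[Can10]{Can10} S.~Cantat, \emph{Invariant hypersurfaces in holomorphic dynamics}, Math. Res. Lett. \textbf{17} (2010).

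\bibitem[Can11]{Can11} S.~Cantat, \emph{Sur les groupes de transformations birationnelles des surfaces}, Ann. of Math. (2) \textbf{174} (2011).

\bibitem[Can14]{Can14} S.~Cantat, \emph{Dynamics of automorphisms of compact complex surfaces}, in: Frontiers in Complex Dynamics, Princeton University Press, 2014.

\bibitem[CD23]{CD23} S.~Cantat and R.~Dujardin, \emph{Random dynamics on real and complex projective surfaces}, J. Reine Angew. Math. \textbf{802} (2023).

\bibitem[Dil96]{Dil96} J.~Diller, \emph{Dynamics of birational maps of $\Pb^2$}, Indiana Univ. Math. J. \textbf{45} (1996).

\bibitem[DDG10a]{DDG10a} J.~Diller, R.~Dujardin and V.~Guedj, \emph{Dynamics of meromorphic maps with small topological degree I: from cohomology to currents}, Indiana Univ. Math. J. \textbf{59} (2010).

\bibitem[DDG10b]{DDG10b} J.~Diller, R.~Dujardin and V.~Guedj, \emph{Dynamics of meromorphic maps with small topological degree III: geometric currents and ergodic theory}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{43} (2010).

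\bibitem[DDG11]{DDG11} J.~Diller, R.~Dujardin and V.~Guedj, \emph{Dynamics of meromorphic mappings with small topological degree II: energy and invariant measure}, Comment. Math. Helv. \textbf{86} (2011).

\bibitem[DF01]{DF01} J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. \textbf{123} (2001).

\bibitem[DS14]{DS14} T.-C.~Dinh and N.~Sibony, \emph{Rigidity of Julia sets for H\'enon type maps}, J. Mod. Dyn. \textbf{8} (2014).

\bibitem[Duj03]{Duj03} R.~Dujardin, \emph{Laminar currents in $\Pb^2$}, Math. Ann. \textbf{325} (2003).

\bibitem[Duj05]{Duj05} R.~Dujardin, \emph{Structure properties of laminar currents on $\Pb^2$}, J. Geom. Anal. \textbf{15} (2005).

\bibitem[Duj06]{Duj06} R.~Dujardin, \emph{Laminar currents and birational dynamics}, Duke Math. J. \textbf{131} (2006).

\bibitem[FG01]{FG01} C.~Favre and V.~Guedj, \emph{Dynamique des applications rationnelles des espaces multiprojectifs}, Indiana Univ. Math. J. \textbf{50} (2001).

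\bibitem[Hay64]{Hay64} W.~K.~Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford, 1964.

\bibitem[Jon98]{Jon98} M.~Jonsson, \emph{Holomorphic motions of hyperbolic sets}, Michigan Math. J. \textbf{45} (1998).

\bibitem[JR18]{JR18} M.~Jonsson and P.~Reschke, \emph{On the complex dynamics of birational surface maps defined over number fields}, J. Reine Angew. Math. \textbf{744} (2018).

\bibitem[LZ26]{LZ26} M.~Luo and Q.~Zhou, \emph{Measures of maximal entropy for meromorphic maps on compact K\"ahler manifolds}, preprint, arXiv:2610.28617.

\bibitem[McQ98]{McQ98} M.~McQuillan, \emph{Diophantine approximations and foliations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{87} (1998).

\bibitem[Rue89]{Rue89} D.~Ruelle, \emph{Elements of Differentiable Dynamics and Bifurcation Theory}, Academic Press, Boston, 1989.

\bibitem[Tia87]{Tia87} G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987).

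\end{thebibliography}

\end{document}
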